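\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{assumption}{Inductive Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ord}{\mathrm{Ord}}

\begin{document}
\title[Ordinal graph algebras as iterated Cuntz-Pimsner algebras]{A short proof that ordinal graph algebras are iterated Cuntz-Pimsner algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones proved that if an ordinal graph $\Lambda$ satisfies condition (C), then each $\cO(\Lambda_\alpha)$ embeds in $\cO(\Lambda)$, the $\alpha$-regular vertices generate the Katsura ideal of the correspondence $X_\alpha$, and $\cO(X_\alpha)\cong\cO(\Lambda_{\alpha+1})$. We give a short proof of the full theorem. The Katsura ideal is isomorphic to an algebra of compact operators on a Hilbert space, so it is automatically gauge-invariant, and compressing along a path shows that vertex projections generate it. The isomorphism then follows by comparing universal properties. The proof needs no boundary paths, no uniqueness theorem, and no classification of ideals.
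\end{abstract}

\maketitle

\section{Introduction}

The algebras of Cuntz and Krieger \cite{CK}, and graph algebras more generally, have two standard descriptions. One is by generators and relations. The other applies the construction of Pimsner \cite{Pimsner} and Katsura \cite{Kat04} to a $C^*$-correspondence built from the edges. To pass between them, one computes the Katsura ideal and observes that the two algebras have the same universal property \cite{FR,Kat03}. The computation is easy for a directed graph, because every ideal of the coefficient algebra is generated by vertex projections.

In \cite{J1}, Jones introduced ordinal graphs, in which the length of a path is an ordinal, and studied the algebras $\cO(\Lambda)$ assigned to them by Spielberg's construction \cite{Spielberg}. The paths shorter than $\omega^\alpha$ form an ordinal graph $\Lambda_\alpha$, and the paths of length $\omega^\alpha$ define a correspondence $X_\alpha$ over $\cO(\Lambda_\alpha)$. Under a hypothesis called condition (C), Jones showed in \cite[Theorem 5.3]{J2} that $\cO(\Lambda_\alpha)$ embeds in $\cO(\Lambda)$, that the Katsura ideal $J_\alpha$ is generated by the $\alpha$-regular vertices, and that $\cO(X_\alpha)\cong\cO(\Lambda_{\alpha+1})$. An iterated description of $k$-graph algebras is given in \cite{DEKQ}.

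The only earlier proof of this theorem that we know is the one in \cite{J2}. It obtains injectivity from the gauge-invariant uniqueness theorem, using a representation built from boundary paths and a transfinite family of integer-valued shift functions. It then computes $J_\alpha$ by intersecting it with every lower algebra $\cO(\Lambda_{\beta+1})$. These intersections are shown to be gauge-invariant by means of a transfinite system of faithful conditional expectations, and are identified using the classification of gauge-invariant ideals in \cite{Kat07}.

We prove the same statement, Theorem \ref{thm:main} below, without these tools. We compute $J_\alpha$ directly, working only in $\cO(\Lambda_\alpha)$. There are three observations.
\begin{enumerate}
\item Under condition (C), the projection at an $\alpha$-regular vertex is a finite sum of minimal projections, none of which is killed by the left action. Hence it lies in $J_\alpha$.
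\item The ideal $J_\alpha$ is the closed span of its projections. Hence it is invariant under every circle action.
\item After averaging over at most one circle action, an element of $\cO(\Lambda_\alpha)$ becomes nearly a scalar when it is compressed by a long prefix of a path of length $\omega^\alpha$. This produces enough vertex projections in $J_\alpha$ to generate it.
\end{enumerate}
With $J_\alpha$ known, the isomorphism follows as it does for directed graphs. Injectivity comes last, from the fact that a coefficient algebra embeds in its Cuntz-Pimsner algebra. This is the only theorem about Cuntz-Pimsner algebras that we use.

Each observation has a precedent. The first adapts the description of minimal ideals of Leavitt path algebras by line points \cite{Socle}. The link between projections and gauge invariance is familiar for graph algebras; see \cite{AGR}. Compression by long paths goes back to the uniqueness argument of \cite{CK}, and in the form used here it is an excision of a state in the sense of \cite{AAP}. The idea of proving that the Katsura ideal is gauge-invariant comes from \cite{J2}. So do several elementary steps, which we credit where they occur and prove again.

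Section 2 fixes notation. Sections 3 and 4 recall Jones's algebras and correspondences, with proofs of the properties we need. Section 5 deduces the theorem from two propositions about $J_\alpha$. These are proved in section 6, which contains the new arguments.

\section{Preliminaries}

We use the following facts about the class $\Ord$ of ordinals \cite{Sierpinski}. Addition is associative and strictly increasing in its right argument, and $\gamma\le\gamma'$ exactly when $\gamma'=\gamma+\eta$ for some $\eta$. If $\gamma<\omega^\alpha$, then $\gamma+\omega^\alpha=\omega^\alpha$, so the ordinals below $\omega^\alpha$ are closed under addition. Each non-zero ordinal has a unique Cantor normal form $\omega^{\beta_1}+\dots+\omega^{\beta_n}$ with $\beta_1\ge\dots\ge\beta_n$.

Ideals are closed and two-sided, homomorphisms preserve adjoints, and circle actions are point-norm continuous. If $P$ is a projection and $J$ is an ideal in a $C^*$-algebra $A$, then the image of $P$ in $A/J$ is a projection, so
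\begin{equation}\label{eq:dist}
\operatorname{dist}(P,J)\in\{0,1\}.
\end{equation}

\begin{defn}[{\cite{Kat04}}]
A \emph{$C^*$-correspondence} over $A$ is a right Hilbert $A$-module $X$ together with a homomorphism $\varphi:A\to\cL(X)$. We write $\cK(X)$ for the closed span of the operators $\theta_{x,y}:z\mapsto x\langle y,z\rangle$. The \emph{Katsura ideal} of $X$ is
\[
J_X=\{a\in A:\varphi(a)\in\cK(X)\text{ and }ab=0\text{ for all }b\in\ker\varphi\}.
\]
\end{defn}

Since $J_X\cap\ker\varphi=0$, the map $\varphi$ is isometric on $J_X$.

\begin{defn}[{\cite{Kat04}}]
A \emph{representation} $(\psi,\pi)$ of $X$ in a $C^*$-algebra $B$ consists of a linear map $\psi:X\to B$ and a homomorphism $\pi:A\to B$ with
\[
\psi(x)^*\psi(y)=\pi(\langle x,y\rangle),\qquad \psi(x)\pi(a)=\psi(xa),\qquad \pi(a)\psi(x)=\psi(\varphi(a)x).
\]
It induces a homomorphism $\psi^{(1)}:\cK(X)\to B$ with $\psi^{(1)}(\theta_{x,y})=\psi(x)\psi(y)^*$, and it is \emph{covariant} if $\psi^{(1)}(\varphi(a))=\pi(a)$ for all $a\in J_X$. The \emph{Cuntz-Pimsner algebra} $\cO(X)$ is generated by a universal covariant representation $(\psi_u,\pi_u)$. We write $\psi\times\pi:\cO(X)\to B$ for the homomorphism induced by a covariant representation $(\psi,\pi)$.
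\end{defn}

For any representation, the elements $a\in J_X$ with $\psi^{(1)}(\varphi(a))=\pi(a)$ form a closed self-adjoint subspace. This subspace is an ideal, because $\pi(b)\psi^{(1)}(k)=\psi^{(1)}(\varphi(b)k)$ for $b\in A$ and $k\in\cK(X)$. So it is enough to check covariance on a set which generates $J_X$ as an ideal.

The following standard fact is proved using the Fock module.

\begin{thm}[{\cite[Proposition 4.11]{Kat04}}]\label{thm:fock}
For every $C^*$-correspondence $X$ over $A$, the map $\pi_u:A\to\cO(X)$ is injective.
\end{thm}

\section{Ordinal Graphs}

The definitions in this section are those of \cite{J1,J2}, in the notation of \cite{J2}.

\begin{defn}
An \emph{ordinal graph} is a small category $\Lambda$ with a functor $d:\Lambda\to(\Ord,+)$ such that, whenever $\gamma\le d(e)$, the morphism $e$ has exactly one factorization $e=pf$ with $d(p)=\gamma$. We call $p$ a \emph{prefix} of $e$ and denote it by $e(\gamma)$. Put
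\[
\Lambda^\gamma=\{e\in\Lambda:d(e)=\gamma\},\qquad \Lambda_\alpha=\{e\in\Lambda:d(e)<\omega^\alpha\}.
\]
\end{defn}

Morphisms are called \emph{paths}, and $pq$ is defined when $s(p)=r(q)$. The set $\Lambda_0$ consists of the identity morphisms, or \emph{vertices}. By an \emph{edge} we mean a path whose length is a power of $\omega$. For $S\subseteq\Lambda$, the set of all defined products $pf$ with $f\in S$ is written $pS$, and $Sp$ is defined similarly. Each $\Lambda_\alpha$ is an ordinal graph, and $\Lambda_\alpha=\Lambda$ for large $\alpha$ because $\Lambda$ is a set.

Unique factorization gives left cancellation. It also shows that $p\Lambda\cap q\Lambda=\emptyset$ exactly when neither of $p,q$ is a prefix of the other. If $v$ is a vertex and $\gamma<\omega^\alpha$, then $\gamma+\omega^\alpha=\omega^\alpha$ gives
\begin{equation}\label{eq:partition}
v\Lambda^{\omega^\alpha}=\bigsqcup_{p\in v\Lambda^\gamma}p\Lambda^{\omega^\alpha},
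\end{equation}
and $f\mapsto pf$ is a source-preserving bijection from $s(p)\Lambda^{\omega^\alpha}$ onto $p\Lambda^{\omega^\alpha}$.

\begin{defn}
A vertex $v$ is \emph{$\alpha$-regular} if $v\Lambda^{\omega^\alpha}$ is finite and $s(p)\Lambda^{\omega^\alpha}\ne\emptyset$ for all $p\in v\Lambda_\alpha$.
\end{defn}

As in \cite{J2}, we work with the following presentation of $\cO(\Lambda)$.

\begin{defn}[{\cite[Proposition 4.20]{J1}}]
The algebra $\cO(\Lambda)$ is the universal $C^*$-algebra generated by partial isometries $T_e$, indexed by the vertices and edges of $\Lambda$, such that
\begin{enumerate}
\item[(R1)] $T_e^*T_e=T_{s(e)}$;
\item[(R2)] $T_eT_f=T_{ef}$ whenever $s(e)=r(f)$ and $d(e)<d(f)$;
\item[(R3)] $T_e^*T_f=0$ whenever $e\Lambda\cap f\Lambda=\emptyset$;
\item[(R4)] $T_v=\sum_{e\in v\Lambda^{\omega^\beta}}T_eT_e^*$ whenever $\beta\in\Ord$ and $v$ is $\beta$-regular.
\end{enumerate}
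\end{defn}

For $\beta<\alpha$, a vertex is $\beta$-regular in $\Lambda_\alpha$ if and only if it is $\beta$-regular in $\Lambda$. For $\beta\ge\alpha$, no vertex is $\beta$-regular in $\Lambda_\alpha$. Thus the relations for $\Lambda_\alpha$ are exactly those relations for $\Lambda$ which involve only paths in $\Lambda_\alpha$. In particular, $T_e\mapsto T_e$ defines homomorphisms
\[
\rho_\beta^\alpha:\cO(\Lambda_\beta)\to\cO(\Lambda_\alpha)\quad(\beta\le\alpha),\qquad \rho_\alpha:\cO(\Lambda_\alpha)\to\cO(\Lambda).
\]

\begin{lem}[{cf. \cite[Section 3]{J1}}]\label{lem:paths}
The generators extend to a family $\{T_p:p\in\Lambda\}$ such that $T_pT_q=T_{pq}$ when $s(p)=r(q)$, and
\begin{equation}\label{eq:product}
T_p^*T_q=\begin{cases}T_h&\text{if }q=ph,\\ T_h^*&\text{if }p=qh,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Consequently, $\cO(\Lambda)=\overline{\operatorname{span}}\{T_pT_q^*:s(p)=s(q)\}$.
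\end{lem}

\begin{proof}
By (R1)--(R3), the $T_v$ are mutually orthogonal projections and $T_{r(e)}T_e=T_e=T_eT_{s(e)}$. If $d(p)>0$, factor $p=e_1\cdots e_n$ according to the Cantor normal form of $d(p)$, and set $T_p=T_{e_1}\cdots T_{e_n}$. Any other factorization of $p$ into edges contains adjacent edges $e,f$ with $d(e)<d(f)$. Merging them into the edge $ef$ shortens the factorization and, by (R2), preserves the product of the generators. So every factorization gives $T_p$, and $T_pT_q=T_{pq}$.

Repeated use of (R1) gives $T_p^*T_p=T_{s(p)}$. If $p\ne q$ have the same length, then (R3), applied where their normal factorizations first differ, gives $T_p^*T_q=0$. Equation \eqref{eq:product} follows by factoring the longer path at the length of the shorter one. It shows that the indicated span is a $*$-algebra containing the generators.
\end{proof}

\begin{lem}[{cf. \cite[Lemma 3.5]{J2}}]\label{lem:regular}
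Let $v$ be $\alpha$-regular and let $\gamma<\omega^\alpha$.
\begin{enumerate}
\item The set $v\Lambda^\gamma$ is finite and non-empty, and $s(p)$ is $\alpha$-regular for every $p\in v\Lambda^\gamma$.
\item In $\cO(\Lambda_\alpha)$ we have $T_v=\sum_{p\in v\Lambda^\gamma}T_pT_p^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Equation \eqref{eq:partition} partitions a finite non-empty set into non-empty pieces. Together with $p\Lambda_\alpha\subseteq v\Lambda_\alpha$, this proves (1). Now let $\beta<\alpha$. By (1), the set $s(p)\Lambda^{\omega^\beta}$ is finite and non-empty for each $p\in v\Lambda_\alpha$. Hence every $\alpha$-regular vertex is $\beta$-regular. If (2) holds for $\gamma$, we may therefore substitute (R4) for $T_{s(p)}$ in each term $T_pT_{s(p)}T_p^*$ and obtain (2) for $\gamma+\omega^\beta$. Every $\gamma<\omega^\alpha$ is reached from $0$ in finitely many such steps.
\end{proof}

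Finally, multiplying the generators of length $\omega^\beta$ by $z\in\mathbb T$ preserves the relations for $\Lambda_{\beta+1}$; for (R2), note that $d(e)<\omega^\beta$ and $d(ef)=d(f)$. This defines the \emph{gauge action} $\Gamma$ of $\mathbb T$ on $\cO(\Lambda_{\beta+1})$, as in \cite[Lemma 3.14]{J2}. It satisfies
\begin{equation}\label{eq:gauge}
\Gamma_z(T_p)=z^mT_p\qquad\text{if }d(p)=\omega^\beta\cdot m+\varepsilon\text{ with }m<\omega\text{ and }\varepsilon<\omega^\beta.
\end{equation}

\section{$C^*$-correspondences}

\begin{defn}[{\cite[Definition 4.1]{J2}}]
For $\alpha\in\Ord$, let $X_\alpha$ be the direct sum of right Hilbert $\cO(\Lambda_\alpha)$-modules
\[
X_\alpha=\bigoplus_{e\in\Lambda^{\omega^\alpha}}T_{s(e)}\cO(\Lambda_\alpha).
\]
Let $\delta_e$ be the vector with $T_{s(e)}$ in position $e$ and $0$ elsewhere.
\end{defn}

The vectors $\delta_e$ are mutually orthogonal, $\langle\delta_e,\delta_e\rangle=T_{s(e)}$, and the vectors $\delta_ea$ span a dense subspace. The operator $\theta_{\delta_e,\delta_e}$ is the projection onto the summand indexed by $e$.

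\begin{prop}[{cf. \cite[Propositions 4.2 and 4.4]{J2}}]
There is a homomorphism $\varphi_\alpha:\cO(\Lambda_\alpha)\to\cL(X_\alpha)$ such that, for $p\in\Lambda_\alpha$ and $e\in\Lambda^{\omega^\alpha}$,
\begin{equation}\label{eq:left}
\varphi_\alpha(T_p)\delta_e=\begin{cases}\delta_{pe}&\text{if }s(p)=r(e),\\0&\text{otherwise,}\end{cases}
\qquad
\varphi_\alpha(T_p^*)\delta_e=\begin{cases}\delta_f&\text{if }e=pf,\\0&\text{if }e\notin p\Lambda.\end{cases}
\end{equation}
The resulting correspondence has a representation $(\psi_\alpha,\rho_\alpha^{\alpha+1})$ in $\cO(\Lambda_{\alpha+1})$ with $\psi_\alpha(\delta_e)=T_e$.
\end{prop}

\begin{proof}
Let $V_p$ carry the summand indexed by $e$ identically onto the summand indexed by $pe$ when $r(e)=s(p)$, and let it vanish on the other summands. This is an adjointable partial isometry. Its initial and final projections are the coordinate projections for $s(p)\Lambda^{\omega^\alpha}$ and $p\Lambda^{\omega^\alpha}$, which gives (R1) and (R3). Associativity gives $V_pV_q=V_{pq}$, and \eqref{eq:partition} with $\gamma=\omega^\beta$ gives (R4). So there is a homomorphism with $\varphi_\alpha(T_p)=V_p$.

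Write $\rho=\rho_\alpha^{\alpha+1}$. For finitely supported $x$, put $\psi_\alpha(x)=\sum_eT_e\rho(x(e))$. Then $\psi_\alpha(xa)=\psi_\alpha(x)\rho(a)$, and \eqref{eq:product} gives $\psi_\alpha(x)^*\psi_\alpha(y)=\rho(\langle x,y\rangle)$. In particular, $\psi_\alpha$ is contractive and extends to $X_\alpha$. It suffices to check $\rho(a)\psi_\alpha(x)=\psi_\alpha(\varphi_\alpha(a)x)$ for $x=\delta_e$ and $a\in\{T_p,T_p^*\}$. This follows by comparing Lemma \ref{lem:paths} with \eqref{eq:left}.
\end{proof}

We write $J_\alpha$ for the Katsura ideal of $X_\alpha$. By \eqref{eq:left},
\begin{equation}\label{eq:finite}
\varphi_\alpha(T_v)=\sum_{e\in v\Lambda^{\omega^\alpha}}\theta_{\delta_e,\delta_e}\qquad\text{whenever }v\Lambda^{\omega^\alpha}\text{ is finite.}
\end{equation}

\section{Main Results}

\begin{defn}[{\cite[Definition 5.1]{J2}}]
An ordinal graph $\Lambda$ satisfies \emph{condition (C)} if the following holds for all $\alpha\in\Ord$: whenever $f\in\Lambda^{\omega^\alpha}$ has $\alpha$-regular range and $gf=f$, the path $g$ is a vertex.
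\end{defn}

\begin{thm}[{Jones \cite[Theorem 5.3]{J2}}]\label{thm:main}
Let $\Lambda$ be an ordinal graph which satisfies condition (C), and let $\alpha\in\Ord$. Then:
\begin{enumerate}
\item $\rho_\alpha:\cO(\Lambda_\alpha)\to\cO(\Lambda)$ is injective;
\item $J_\alpha$ is the ideal of $\cO(\Lambda_\alpha)$ generated by $\{T_v:v\text{ is }\alpha\text{-regular}\}$;
\item the representation $(\psi_\alpha,\rho_\alpha^{\alpha+1})$ of $X_\alpha$ is covariant;
\item $\psi_\alpha\times\rho_\alpha^{\alpha+1}:\cO(X_\alpha)\to\cO(\Lambda_{\alpha+1})$ is an isomorphism.
\end{enumerate}
\end{thm}

The proof uses Propositions \ref{prop:vertices} and \ref{prop:generated}. All they require from the induction is that the vertex projections of $\cO(\Lambda_\alpha)$ are non-zero.

\begin{proof}
Let $H(\alpha)$ be the statement that $\rho_\beta^\alpha$ is injective for all $\beta\le\alpha$. The statement $H(0)$ is trivial. We first show that $H(\alpha)$ implies (2), (3) and (4) for $\alpha$, and also $H(\alpha+1)$.

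The algebra $\cO(\Lambda_0)$ is universal for mutually orthogonal projections, so it is $c_0(\Lambda_0)$. By $H(\alpha)$, each $T_v$ is therefore non-zero in $\cO(\Lambda_\alpha)$. Proposition \ref{prop:generated} now says that $J_\alpha$ is generated by the vertex projections it contains, and Proposition \ref{prop:vertices} says that these are the projections at the $\alpha$-regular vertices. This proves (2). For an $\alpha$-regular vertex $v$, \eqref{eq:finite} and (R4) give
\[
\psi_\alpha^{(1)}(\varphi_\alpha(T_v))=\sum_{e\in v\Lambda^{\omega^\alpha}}T_eT_e^*=\rho_\alpha^{\alpha+1}(T_v).
\]
These $T_v$ generate $J_\alpha$, so (3) holds.

For (4) we construct the inverse. Given a vertex or edge $e$ of $\Lambda_{\alpha+1}$, define $S_e\in\cO(X_\alpha)$ by
\[
S_e=\begin{cases}\pi_u(T_e)&\text{if }d(e)<\omega^\alpha,\\ \psi_u(\delta_e)&\text{if }d(e)=\omega^\alpha.\end{cases}
\]
The relations which involve only $\Lambda_\alpha$ hold because $\pi_u$ is a homomorphism. For edges of length $\omega^\alpha$, (R1) and (R3) follow from $S_e^*S_f=\pi_u(\langle\delta_e,\delta_f\rangle)$. When $d(e)<d(f)=\omega^\alpha$, (R2) and (R3) follow from the two formulas in \eqref{eq:left}. Lastly, if $v$ is $\alpha$-regular, then $T_v\in J_\alpha$, so covariance of $(\psi_u,\pi_u)$ and \eqref{eq:finite} give $S_v=\sum_{e\in v\Lambda^{\omega^\alpha}}S_eS_e^*$. Hence $T_e\mapsto S_e$ defines a homomorphism $\cO(\Lambda_{\alpha+1})\to\cO(X_\alpha)$. The $S_e$ generate $\cO(X_\alpha)$, and $\psi_\alpha\times\rho_\alpha^{\alpha+1}$ sends $S_e$ to $T_e$. So the two maps are mutually inverse, which proves (4). By Theorem \ref{thm:fock},
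\[
\rho_\alpha^{\alpha+1}=(\psi_\alpha\times\rho_\alpha^{\alpha+1})\circ\pi_u
\]
is injective, and $H(\alpha+1)$ follows.

Next let $\alpha>0$ be a limit ordinal, and assume $H(\beta)$ for all $\beta<\alpha$. The algebras $\cO(\Lambda_\beta)$ with $\beta<\alpha$ then embed in their inductive limit $L$. Each relation for $\Lambda_\alpha$ involves finitely many paths, so it is a relation for some $\Lambda_\beta$ with $\beta<\alpha$. We obtain a homomorphism $\cO(\Lambda_\alpha)\to L$ whose composition with $\rho_\beta^\alpha$ is the embedding of $\cO(\Lambda_\beta)$. This proves $H(\alpha)$.

By transfinite induction, $H(\alpha)$ holds for every $\alpha$, and so do (2)--(4). Since $\rho_\alpha=\rho_\alpha^\zeta$ for large $\zeta$, (1) holds as well.
\end{proof}

\section{Inductive Step}

Fix an ordinal graph $\Lambda$ and an ordinal $\alpha$, and abbreviate
\[
A=\cO(\Lambda_\alpha),\qquad E=\Lambda^{\omega^\alpha},\qquad X=X_\alpha,\qquad\varphi=\varphi_\alpha,\qquad J=J_\alpha.
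\]
Throughout this section we make one assumption.

\begin{assumption}
For every vertex $v$, the projection $T_v\in A$ is non-zero.
\end{assumption}

Thus $T_p\ne0$ for $p\in\Lambda_\alpha$, and $\|\delta_e\|=1$ for $e\in E$. For finite $F\subseteq E$, let $\Theta_F=\sum_{e\in F}\theta_{\delta_e,\delta_e}$. As $F$ increases, these projections converge pointwise to the identity of $X$, so
\begin{equation}\label{eq:approx}
\|k-k\Theta_F\|\to0\qquad\text{for all }k\in\cK(X).
\end{equation}

We begin by deciding which vertex projections lie in $J$. The first paragraph of the next proof follows \cite[Lemma 6.24]{J2}, and the observation that condition (C) excludes cycles is \cite[Lemma 6.5]{J2}.

\begin{prop}\label{prop:vertices}
If $T_v\in J$, then $v$ is $\alpha$-regular. If $\Lambda$ satisfies condition (C), the converse holds.
\end{prop}

\begin{proof}
Let $T_v\in J$. By \eqref{eq:approx}, there is a finite set $F$ with $\|\varphi(T_v)(1-\Theta_F)\|<1$. This operator fixes $\delta_e$ for $e\in vE\setminus F$, so $vE\subseteq F$. If $p\in v\Lambda_\alpha$, then $T_p=T_vT_p$ is a non-zero element of $J$. Hence $\varphi(T_p)\ne0$, and so $s(p)E\ne\emptyset$. Thus $v$ is $\alpha$-regular.

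Conversely, assume condition (C) and let $v$ be $\alpha$-regular. We use induction on the positive integer $|vE|$. Suppose first that $|v\Lambda^\gamma|\ge2$ for some $\gamma<\omega^\alpha$. For $p\in v\Lambda^\gamma$, the vertex $s(p)$ is $\alpha$-regular by Lemma \ref{lem:regular}, and $|s(p)E|<|vE|$ by \eqref{eq:partition}. So each $T_{s(p)}$ lies in $J$, and therefore so does $T_v=\sum_{p\in v\Lambda^\gamma}T_pT_{s(p)}T_p^*$.

Otherwise, $|v\Lambda^\gamma|=1$ for every $\gamma<\omega^\alpha$. We claim that $T_vAT_v=\mathbb CT_v$. This corner is the closed span of the elements $T_pT_q^*$ with $p,q\in v\Lambda_\alpha$ and $s(p)=s(q)$. One of $p,q$ must be a prefix of the other, say $q=ph$. Then $h$ has range and source $w=s(p)$, which is $\alpha$-regular. By left cancellation, $f\mapsto hf$ permutes the finite non-empty set $wE$, so $h^nf=f$ for some $f\in wE$ and $n\ge1$. Condition (C) forces $h$ to be a vertex. Hence $p=q$, and $T_pT_q^*=T_v$ by Lemma \ref{lem:regular}. This proves the claim.

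Now let $b\in\ker\varphi$, and write $T_vbb^*T_v=\lambda T_v$. Applying $\varphi$ gives $\lambda\varphi(T_v)=0$. Since $vE\ne\emptyset$, we have $\varphi(T_v)\ne0$, so $\lambda=0$ and $T_vb=0$. Moreover, $\varphi(T_v)\in\cK(X)$ by \eqref{eq:finite}. Thus $T_v\in J$.
\end{proof}

It remains to show that vertex projections generate $J$. For $p,q\in\Lambda_\alpha$ with $s(p)=s(q)$, equation \eqref{eq:left} gives
\begin{equation}\label{eq:monomial}
\varphi(T_pT_q^*)\delta_e=\begin{cases}\delta_{pf}&\text{if }e=qf,\\0&\text{if }e\notin q\Lambda.\end{cases}
\end{equation}
So $A$ acts on the vectors $\delta_e$ by scalar matrices, a fact also used in \cite[Proposition 4.7]{J2}. It has the following consequence.

\begin{lem}\label{lem:invariant}
The ideal $J$ is invariant under every circle action on $A$.
\end{lem}

\begin{proof}
For each vertex $v$, the operators $\theta_{\delta_e,\delta_f}$ with $e,f\in Ev$ form a system of non-zero matrix units, and distinct vertices give orthogonal systems. The closed span $D$ of all these operators is therefore isomorphic to $\bigoplus_v\cK(\ell^2(Ev))\subseteq\cK(\ell^2(E))$. By \eqref{eq:monomial}, we have $\varphi(A)\Theta_F\subseteq D$ for every finite $F$, and then \eqref{eq:approx} gives $\varphi(J)\subseteq D$. Hence $J$ is isomorphic to a $C^*$-algebra of compact operators on a Hilbert space. By the spectral theorem, $J$ is the closed span of its projections.

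Let $\sigma$ be a circle action on $A$, and let $P\in J$ be a projection. The function $z\mapsto\operatorname{dist}(\sigma_z(P),J)$ is continuous, vanishes at $z=1$, and takes values in $\{0,1\}$ by \eqref{eq:dist}. Since $\mathbb T$ is connected, $\sigma_z(P)\in J$ for every $z$.
\end{proof}

For $e\in E$, equation \eqref{eq:monomial} also shows that there is a linear functional $\tau_e$ on $A$ with
\[
\langle\delta_e,\varphi(a)\delta_e\rangle=\tau_e(a)T_{s(e)}.
\]
It is contractive, and $\tau_e(a^*a)=\|\varphi(a)\delta_e\|^2$.

\begin{defn}
A pair $p,q\in\Lambda_\alpha$ with $s(p)=s(q)$ is \emph{balanced} if $d(p)+\eta=d(q)+\eta$ for some $\eta<\omega^\alpha$. Let $B\subseteq A$ be the closed span of the elements $T_pT_q^*$ for balanced pairs $p,q$.
\end{defn}

\begin{lem}\label{lem:compress}
If $e\in E$ and $b\in B$, then
\[
\bigl\|T_{e(\gamma)}^*\,b\,T_{e(\gamma)}-\tau_e(b)\,T_{s(e(\gamma))}\bigr\|\to0
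\]
along the directed set of ordinals $\gamma<\omega^\alpha$.
\end{lem}

\begin{proof}
The expression inside the norm is linear in $b$ and has norm at most $2\|b\|$. So we may assume that $b=T_pT_q^*$, where $s(p)=s(q)$ and $d(p)+\eta=d(q)+\eta$ for some $\eta<\omega^\alpha$. We show that the expression vanishes when $d(q)+\eta\le\gamma<\omega^\alpha$. Write $g=e(\gamma)$ and $e=gf$.

If $q$ is not a prefix of $g$, then it is not a prefix of $e$, and both terms vanish by \eqref{eq:product} and \eqref{eq:monomial}. Otherwise $g=qh$ with $d(h)\ge\eta$, and so $d(ph)=d(qh)=d(g)$. In this case
\[
T_g^*bT_g=T_g^*T_{ph}\qquad\text{and}\qquad\varphi(b)\delta_e=\delta_{phf}.
\]
If $ph=g$, then $T_g^*bT_g=T_{s(g)}$ and $\tau_e(b)=1$. If $ph\ne g$, then $T_g^*bT_g=0$ by \eqref{eq:product}. Also $phf\ne gf$ by unique factorization, so $\tau_e(b)=0$.
\end{proof}

\begin{lem}\label{lem:prefix}
If $e\in E$ and $\varphi(J)\delta_e\ne0$, then $e$ has a prefix $g\in\Lambda_\alpha$ with $T_{s(g)}\in J$.
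\end{lem}

\begin{proof}
Choose $a\in J$ with $\tau_e(a^*a)=\|\varphi(a)\delta_e\|^2>0$. We first find $b\in J\cap B$ with $\tau_e(b)>0$.

If $\alpha=0$, every pair is balanced, with $\eta=0$. If $\alpha$ is a non-zero limit ordinal, every pair is again balanced: take $\eta=\omega^\beta$, where $\beta<\alpha$ and $d(p),d(q)<\omega^\beta$. In both cases $B=A$, and we take $b=a^*a$.

If $\alpha=\beta+1$, we average over the gauge action and put
\[
b=\int_{\mathbb T}\Gamma_z(a^*a)\,dz.
\]
Then $b\in J$ by Lemma \ref{lem:invariant}. The function $z\mapsto\tau_e(\Gamma_z(a^*a))$ is continuous, non-negative, and positive at $z=1$, so $\tau_e(b)>0$. By \eqref{eq:gauge}, averaging fixes $T_pT_q^*$ if $d(p)$ and $d(q)$ have the same coefficient $m$ of $\omega^\beta$, and kills it otherwise. In the first case
\[
d(p)+\omega^\beta=\omega^\beta\cdot(m+1)=d(q)+\omega^\beta,
\]
so the pair is balanced. Hence $b\in B$.

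Rescale $b$ so that $\tau_e(b)=1$. Lemma \ref{lem:compress} gives a prefix $g\in\Lambda_\alpha$ of $e$ with $\|T_g^*bT_g-T_{s(g)}\|<1$. Since $T_g^*bT_g\in J$, we conclude from \eqref{eq:dist} that $T_{s(g)}\in J$.
\end{proof}

\begin{prop}\label{prop:generated}
The ideal $J$ is generated by the vertex projections it contains.
\end{prop}

\begin{proof}
Let $I\subseteq J$ be the ideal generated by these projections, and let $(u_i)$ be an approximate unit for $I$. Fix $a\in J$. We claim that $\varphi(a-au_i)\delta_e\to0$ for every $e\in E$. If $\varphi(J)\delta_e=0$, this holds because $a-au_i\in J$. Otherwise, take $g$ as in Lemma \ref{lem:prefix}. The projection $P=T_gT_{s(g)}T_g^*$ lies in $I$ and satisfies $\varphi(P)\delta_e=\delta_e$, so
\[
\|\varphi(a-au_i)\delta_e\|\le\|a\|\,\|P-u_iP\|\to0.
\]

The net $\varphi(a-au_i)$ is bounded and the $\delta_e$ generate $X$ as a Hilbert module, so $\varphi(a-au_i)x\to0$ for all $x\in X$. It follows that $\|\varphi(a-au_i)k\|\to0$ for $k=\theta_{x,y}$, and hence for every $k\in\cK(X)$. Take $k=\varphi(a^*)$. As $\varphi$ is isometric on $J$, we obtain $\|aa^*-au_ia^*\|\to0$. Thus $aa^*\in I$, and so $a\in I$.
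\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rem}
Condition (C) was used in this section only for the converse in Proposition \ref{prop:vertices}. The Inductive Assumption holds for every ordinal graph, as the boundary path representation shows \cite[Lemma 3.10 and Proposition 3.12]{J2}. With that additional input, the arguments above show that $J_\alpha$ is always generated by the projections at some set of $\alpha$-regular vertices. Part (3) of Theorem \ref{thm:main} therefore holds without condition (C).
\end{rem}

\end{document}
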